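# The stability-limit conjecture for a liquid in contact with its vapor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stability-limit conjecture (SLC), the liquid spinodal of water is reentrant and cuts off the metastable gas-liquid binodal at a point that is not critical. Such "Speedy points" have been found in model equations of state, but only as solutions of the bulk coexistence conditions. Here we ask whether the gas and the liquid can actually be in contact there. Within square-gradient theory we show that a triple point always precedes the Speedy point, and that no gas-liquid interface exists on the metastable binodal if the density is the only order parameter. We then prove that one structural order parameter is enough to remove this obstruction. Any equation of state with such a Speedy point can be extended, with no change in its bulk properties, to a model in which a stable interface persists all the way to the point where the compressibility of the liquid diverges. There the density overshoots its bulk value and relaxes as the inverse square of the depth. The SLC is therefore permissible even for a liquid with a free surface.

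## I. INTRODUCTION

The stability-limit conjecture (SLC) attributes the anomalies of supercooled water to a nearby spinodal [1,2]. In this picture, the liquid spinodal leaves the gas-liquid (G-L) critical point and descends to negative pressure $P$. It passes through a minimum where it meets the line of density maxima, and climbs back to positive $P$ as the temperature $T$ is lowered further.

Debenedetti objected that such a spinodal must run into the metastable G-L binodal, and that the two curves can meet only at a critical point [3]. Speedy answered with an example based on freezing [4]. In his reply, Debenedetti maintained that a phase cannot be unstable to infinitesimal density fluctuations while it coexists with a different phase [5]. The reentrant spinodals later found for patchy colloids do not conflict with this view, since they end at a second G-L critical point [6].

The situation changed with the work of Chitnelawong, Sciortino and Poole [7]. They studied an extended van der Waals (EVDW) model [8], which has a low density liquid (LDL) in addition to the ordinary liquid. They found that its G-L binodal ends on the reentrant spinodal at a non-critical "Speedy point", and concluded that the SLC is permissible when a liquid-liquid transition is present. Caupin and Anisimov obtained Speedy points in a two-state lattice model [9]. Recently, Troncoso and Cerdeiriña found such endpoints in a model that includes crystals [10].

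These studies locate the binodal by equating $T$, $P$ and the chemical potential $\mu$ of two separate bulk phases. Two phases can occupy the same container, however, only if a stationary interface can join them. On a metastable binodal this is an additional requirement, and it often fails. A familiar example is a crystal with a free surface, which cannot be superheated if its melt wets it. Even a non-wetted surface gives way at a maximum overheating temperature [11]. Interfaces in polyamorphic fluids have been studied using density-gradient theory [12], but to our knowledge it has not been determined whether a G-L interface can survive to a Speedy point.

In the present work we settle this question at the mean-field level. We first show that if the density is the only order parameter, as in the EVDW model, the interface is always lost before the Speedy point is reached. In such a theory the objection of Ref. [5] to the SLC still stands, once coexistence is taken to mean contact. Our main result is that the objection fails even in this stronger form when there is a second order parameter. We prove that a stable interface can then exist down to and including the Speedy point, and that this can be arranged without altering the bulk equation of state.

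## II. SQUARE-GRADIENT MODEL

We describe the fluid by $n$ order parameters $\phi$, the first of which is the number density $\rho$. The others, if any, are not conserved. The Helmholtz free energy per unit volume is a smooth function $F(\phi,T)$.

Consider a G-L binodal over an interval $T_S\le T\le T_1$ below the critical temperature. The two distinct states G and L vary continuously with $T$, as do their common $\mu$ and $P$. The bulk coexistence conditions say that

$$W(\phi,T)=F(\phi,T)-\mu(T)\rho+P(T) \tag{1}$$

and its gradient vanish at both G and L. A state with $W<0$ is more stable than either. We make three assumptions.

(i) The states considered lie in a fixed closed box $R$, which has G and L in its interior. The outward normal derivative of $W$ is positive on the faces of $R$.

(ii) At $T_1$ the binodal is an ordinary equilibrium one, so that $W>0$ except at G and L.

(iii) The binodal ends at $T_S$ on the liquid spinodal. The Hessian of $W$ is positive definite at G for all $T$, and at L for $T>T_S$. At $T_S$ the Hessian at L has a single null vector $e$, with density component $e_\rho>0$, and

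$$W({\rm L}+se)=\tfrac16\,g s^3+O(s^4),\qquad g>0. \tag{2}$$

Assumption (iii) describes the Speedy point required by the SLC. The compressibility of the liquid diverges, and the instability is toward lower density.

For $n=1$ we write $F=f(\rho,T)$ and assume the usual form of an equation of state. That is, $\partial f/\partial\rho$ tends to $-\infty$ at zero density and to $+\infty$ at close packing, uniformly in $T$, and G and L lie on the outermost stable branches of each isotherm. Then (i) holds, and $W>0$ outside $[\rho_G,\rho_L]$. The isotherms computed in Ref. [7] show that the EVDW model with bond energy $\epsilon_{\rm HB}=-14$ kJ/mol is of this kind, with $T_S\approx133$ K and, for example, $T_1=300$ K.

A planar profile $\phi(z)$ running from G at $z=-\infty$ to L at $z=+\infty$ has an excess grand potential per unit area [13]

$$\sigma[\phi]=\int dz\left[\tfrac12\,\phi'\cdot M\phi'+W(\phi)\right], \tag{3}$$

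where $M$ is a constant positive definite matrix. We call a profile an *interface* if it satisfies the Euler-Lagrange equation $M\phi''=\nabla W$. Every solution that tends to G or L obeys the first integral

$$\tfrac12\,\phi'\cdot M\phi'=W(\phi). \tag{4}$$

For $n=1$ we also allow $M$ to be any smooth positive function $m(\rho)$, in which case Eq. (4) still holds.

## III. TRIPLE POINT AND LOSS OF THE INTERFACE

It was observed in Ref. [7] that Speedy points appear in the EVDW model only along with a third phase. This is true for any number of order parameters.

**Result 1.** *There is a temperature $T_t$, with $T_S<T_t<T_1$, at which G, L and a third state X are all absolute minima of $W$. Above $T_t$, G and L are the only absolute minima.*

To see this, let $Z$ be the set of temperatures at which $W\le0$ for some state other than G and L. By Eq. (2), $W$ takes negative values at $T_S$, and hence throughout an interval above it. Thus $T_t=\sup Z$ exceeds $T_S$.

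Near $T_t$, G and L are nondegenerate minima, so $W>0$ in punctured neighborhoods of them of fixed size. The other states with $W\le 0$ therefore accumulate, as $T\to T_t$ within $Z$, at a state X distinct from both, with $W({\rm X},T_t)\le0$. By (ii), $T_t<T_1$. Since $W\ge0$ above $T_t$, the same holds at $T_t$, and so $W({\rm X},T_t)=0$. This proves Result 1.

For $n>1$, X need not be a liquid. For $n=1$, its density lies between $\rho_G$ and $\rho_L$, which has the following consequence.

**Result 2.** *For $n=1$ and any $m(\rho)$, a G-L interface exists if and only if $T\notin Z$. There is none at the triple point, on the metastable part of the binodal, or at the Speedy point.*

The argument is the classical one for wetting by an intermediate phase [13]. An interface passes through every density between $\rho_G$ and $\rho_L$, so Eq. (4) requires $W\ge0$ there. At an intermediate zero of $W$, both $\rho'$ and $\partial W/\partial\rho$ would vanish, and by uniqueness the solution would be constant. Hence $W>0$ strictly between the two phases. Conversely, when this holds, integrating $\rho'=\sqrt{2W/m}$ gives an interface.

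The two other Speedy points of the EVDW model, which lie on the LDL spinodal, are not affected, because their equal-area constructions span a single loop. The interface is lost at precisely the Speedy point on which the SLC depends.

## IV. COEXISTENCE AT A SPEEDY POINT

We now take $n=2$, with $\phi=(\rho,x)$ and $M={\rm diag}(m,\Lambda)$. One may think of $x$ as the degree of tetrahedral order, as in two-state descriptions of water [9,14]. With subscripts on $W$ denoting derivatives, we suppose that for all $T_S\le T\le T_1$:

(a) $x_G<x_L$, and $W>0$ at every state in $R$ with $x\le x_L$, other than G and L.

(b) $W_{\rho\rho}>0$ and $W_{\rho x}>0$ at L.

Condition (a) says that the gas is less structured than the liquid, while any more stable state is more structured. Condition (b) says that the liquid is mechanically stable at frozen structure, and that added structure lowers its density.

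**Result 3.** *Suppose (a) and (b) hold. There is a constant $\varepsilon_0>0$ such that, if $m/\Lambda<\varepsilon_0^2$, a G-L interface exists for every $T$ in the closed interval $[T_S,T_1]$. Its tension is finite and positive. It has $x<x_L$ for all $z$, and $\rho>\rho_L$ for all large $z$. For $T>T_t$ it minimizes $\sigma$ among all profiles in $R$. For $T\le T_t$ it minimizes $\sigma$ among those with $x\le x_L+\delta(T)$, where $\delta>0$ for $T>T_S$ and $\delta=0$ at $T_S$.*

The physical reason is that along the $x$ axis the phases occur in the order G, L, X. When gradients of $x$ are costly, the interface gains nothing by visiting X. The difficulty is that $\sigma$ is unbounded below on the metastable binodal, and that at $T_S$ states with $W<0$ come arbitrarily close to L.

We therefore minimize $\sigma$ under a constraint, in the spirit of the restricted ensembles of Penrose and Lebowitz [15], and then show that the constraint is never active. Imposing and then removing constraints is a standard strategy when $W\ge0$; see, e.g., Ref. [16].

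### A. Choice of constants

Rescale $z$ and $\sigma$ by $\sqrt\Lambda$, so that $M={\rm diag}(\varepsilon^2,1)$ with $\varepsilon^2=m/\Lambda$. Set $u=\rho-\rho_L$ and $y=x_L-x$. Then L is the origin and $y_G>0$. Define

$$U(y)=\min_u W(u,y),\qquad \sigma_0=\int_0^{y_G}\sqrt{2U}\,dy . \tag{5}$$

The function $U$ is continuous, and by (a) it is positive for $0<y<y_G$. The constants introduced next can all be taken independent of $T$, because $R$ and $[T_S,T_1]$ are compact.

By (b), there is an $r_0<y_G$ such that the square $|u|,|y|\le r_0$ lies in the interior of $R$, and on it

$$W_{uu}>0,\qquad W_{uy}<0. \tag{6}$$

By (a), $W(u,0)\ge2c$ for $|u|\ge r_0$, with some $c>0$. Choose $r<r_0$ so small that, for $|y|\le r$, we have $W>c$ when $|u|\ge r_0$ and $W<c$ when $|u|\le r$.

Since $W_u(-r,0)<0<W_u(r,0)$, there is an $\eta\le r/3$ such that these signs persist for $|y|\le3\eta$. Using convexity in $u$ for $|u|\le r_0$, and the bound $c$ beyond, we obtain

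$$W(u,y)>W(r\,{\rm sgn}\,u,\,y)\qquad\text{for } |u|>r,\ |y|\le3\eta . \tag{7}$$

We also take $\eta$ small enough that $U>0$ on $-3\eta\le y<0$ whenever $T\ge T_t$. This is possible because L is then a nondegenerate minimum, and $W>0$ on the rest of the line $y=0$.

For $0<y\le3\eta$, Eq. (6) gives $W_u(0,y)<0$. Together with Eq. (7), this shows that the minimum in Eq. (5) is attained only in $0<u<r$. By compactness there is then a $\gamma>0$ such that

$$\sqrt{2W}\ge\sqrt{2U}+\gamma\qquad\text{for }\eta\le y\le2\eta,\ u\notin(0,r), \tag{8}$$

$$\sqrt{2U}\ge\gamma\qquad\text{for }2\eta\le y\le3\eta . \tag{9}$$

For $T\ge T_t$ we may require Eq. (9) on $-3\eta\le y\le-2\eta$ as well.

### B. The constrained minimum

For $T>T_t$, let $D=R$. For $T\le T_t$, let $D$ be the part of $R$ with $y\ge-\delta$, where $0\le\delta\le\eta$ is chosen so that $W>0$ on $D$ except at G and L. Condition (a) always allows $\delta=0$. For $T>T_S$ we can and do take $\delta>0$, since L is then a strict local minimum.

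We use a special case of a theorem of Monteil and Santambrogio [17]. Let $W\ge0$ be continuous on a compact convex set $D$ and vanish at exactly two points. Then $\sigma$ has a Lipschitz minimizer among the profiles in $D$ that join these points. The minimum equals the least value of $\int\sqrt{2W}\,ds$ over paths in $D$ joining them, where in our case $ds^2=\varepsilon^2du^2+dy^2$.

To bound this minimum, consider a staircase path. Divide $[0,y_G]$ into $N$ equal parts. On each part, hold $u$ at a value that minimizes $W$ at one end of that part. Connect these pieces to each other, and to G and L, by segments of constant $y$.

By uniform continuity we can fix $N$, independently of $T$, so that the pieces at constant $u$ contribute less than $\sigma_0+\gamma\eta/2$. The connecting segments contribute at most a constant times $(N+1)\varepsilon$. Hence there is an $\varepsilon_0$, independent of $T$, such that the minimizer satisfies

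$$\sigma<\sigma_0+\gamma\eta\qquad\text{for }\varepsilon<\varepsilon_0 . \tag{10}$$

On the other hand, every profile in $D$ obeys

$$\sigma\ \ge\ \int\sqrt{2W}\,|y'|\,dz\ \ge\ \int\sqrt{2U}\,|y'|\,dz\ \ge\ \sigma_0>0 . \tag{11}$$

### C. The liquid side of the minimizer

Just before $y$ first reaches $\eta$, the minimizer crosses the band $\eta\le y\le2\eta$. If $u$ stayed outside $(0,r)$ during this crossing, Eqs. (8) and (11) would give $\sigma\ge\sigma_0+\gamma\eta$, contradicting Eq. (10). So there is a point $z_0$ with

$$0<u(z_0)<r,\qquad y(z_0)\le2\eta,\qquad y\ge\eta\ \text{ for all } z\le z_0 .$$

If $|y|$ reached $3\eta$ after $z_0$, a band on which Eq. (9) holds would be crossed two extra times, at an additional cost of at least $2\gamma\eta$. This again contradicts Eq. (10). Thus $|y|<3\eta$ for $z\ge z_0$.

We now modify the profile for $z\ge z_0$ in two ways. Each modification stays within $D$, preserves the values at $z_0$ and $+\infty$, and does not raise the gradient term. Neither can therefore lower $\int W\,dz$.

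First, replace $u$ by $r\,{\rm sgn}\,u$ wherever $|u|>r$. By Eq. (7) this lowers $W$ wherever it acts. The minimizer must therefore already have $|u|\le r$.

Second, replace negative values of $u$ and of $y$ by zero. If $u\le0$ and $y\le0$, this moves the state to L, where $W$ is smallest. If $u$ and $y$ have opposite signs, Eq. (6) gives

$$W(u,y)-W(u,0)-W(0,y)=\int_0^u\! d\tilde u\int_0^y\! d\tilde y\;W_{uy}>0 .$$

Since $W(u,0)$ and $W(0,y)$ are both positive, $W(u,y)$ exceeds each of them. So this modification also lowers $W$ wherever it acts. We conclude that

$$0\le u\le r,\qquad 0\le y<3\eta\qquad\text{for } z\ge z_0 . \tag{12}$$

### D. Removal of the constraint

In the region (12), Eq. (6) gives $W_y(u,y)\le W_y(0,y)\le\kappa^2y$, where $\kappa^2$ bounds $|W_{yy}|$. Small variations that increase $y$ are allowed there. The minimizer therefore satisfies $y''\le W_y\le\kappa^2y$, in the weak sense, for $z>z_0$. It follows that

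$$y(z)\ge y(z_0)\,e^{-\kappa(z-z_0)}>0 . \tag{13}$$

Indeed, the difference $v=y(z_0)e^{-\kappa(z-z_0)}-y$ vanishes at $z_0$ and at $+\infty$, and obeys $v''\ge\kappa^2v$. On a maximal interval where $v>0$, it would be convex and vanish at both ends, which is impossible. Thus $y>0$ for all $z$.

The minimizer does not touch the faces of $R$ either, since by (i) truncating it to a slightly smaller box would lower $\sigma$. It therefore lies in the interior of $D$ at every $z$, and so solves the Euler-Lagrange equation without any constraint force.

Finally, $u>0$ for $z>z_0$. A zero of $u$ would be a minimum, whereas $\varepsilon^2u''=W_u(0,y)<0$ there. This completes the proof of Result 3.

The minimizing property extends to non-planar distortions with values in $D$. Each column normal to the surface contributes at least the minimum of $\sigma$, and transverse gradients only add to it. For $T>T_S$ the interface is thus stable against all sufficiently small distortions. At $T_S$ it is stable against all sufficiently small distortions within any given slab, and against distortions of any size in $R$ that keep $x\le x_L$. Some such restriction is unavoidable at $T_S$, because the bulk liquid is itself at its spinodal.

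## V. REALIZATION WITH A GIVEN EQUATION OF STATE

Conditions (a) and (b) place no restriction on the bulk phase diagram.

**Result 4.** *Let $f(\rho,T)$ be any equation of state of the kind described in Sec. II. There are a polynomial $h(\rho,T)$ and a constant $K>0$ such that*

$$F(\rho,x,T)=f(\rho,T)+\tfrac12K\,[x-h(\rho,T)]^2 \tag{14}$$

*has exactly the same bulk thermodynamics as $f$, and satisfies (i)–(iii), (a) and (b).*

A homogeneous stationary state of Eq. (14) has $x=h$, and so $F=f$. Its Hessian has $F_{xx}=K$ and determinant $Kf''$, where primes on $f$ and $h$ denote density derivatives. All phases, binodals, spinodals, density maxima and response functions are therefore unchanged.

Let $w(\rho)$ be the function (1) formed from $f$, so that $W=w+\frac12K(x-h)^2$. Properties (ii) and (iii) carry over directly, with $e\propto(1,h')$. For (i), choose the range of $x$ to contain the range of $h$ in its interior. Then choose the range of $\rho$ wide enough that the divergence of $f'$ dominates on the other two faces.

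It remains to choose $h$ and $K$. Since the gas is a nondegenerate minimum, there is a $d>0$ such that $w>0$ on $\rho_G<\rho\le\rho_G+3d$ for all $T$. By the Weierstrass theorem, there is a polynomial $\rho_0(T)$ that differs from $(\rho_G+\rho_L+d)/2$ by less than $d/2$. Set $h=-(\rho-\rho_0)^2$. Then $\rho_1=2\rho_0-\rho_L$ lies strictly between $\rho_G$ and $\rho_G+2d$, and

$$h(\rho)-x_L=(\rho-\rho_1)(\rho_L-\rho). \tag{15}$$

This gives $x_G<x_L$ and $h'(\rho_L)<0$. At L we then have $W_{\rho\rho}=f''+Kh'^2>0$ and $W_{\rho x}=-Kh'>0$, which is (b).

To check (a), let $C$ bound $|f''|$ between $\rho_G$ and $\rho_L$ for all $T$. For $\rho_G+3d\le\rho<\rho_L$ and $x\le x_L$, Taylor's theorem and Eq. (15) give

$$W\ge\tfrac12\,(Kd^2-C)(\rho_L-\rho)^2 ,$$

which is positive if $K>C/d^2$. At all other densities $w\ge0$, with equality only at $\rho_G$ and $\rho_L$. This proves (a), and hence Result 4.

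In particular, consider the EVDW phase diagram of Ref. [7], with its single critical point and reentrant spinodal. By Results 3 and 4, it is also the exact phase diagram of a model in which the gas and liquid remain in contact down to $T_S$.

## VI. DENSITY PROFILE AT THE SPEEDY POINT

An interface that survives to $T_S$ has a characteristic shape. In this section we use the original units. Let $d\phi/d\rho$ be the tangent to the bulk liquid isotherm at L, and define $m_*=(d\phi/d\rho)\cdot M\,(d\phi/d\rho)$. For Eq. (14), $m_*=m+\Lambda h'^2$.

**Result 5.** *For any $n$ and $M$, an interface at $T_S$ either approaches the liquid exponentially fast, or obeys*

$$\rho(z)-\rho_L\simeq\frac{12\,m_*\,\rho_L}{(\partial^2P/\partial\rho^2)_T}\;\frac1{z^2}\qquad(z\to\infty), \tag{16}$$

*with a positive amplitude. The interface of Result 3 obeys Eq. (16).*

Normalize $e\cdot Me=1$, and write $\phi-{\rm L}=ae+b$ with $e\cdot Mb=0$. Regard the Euler-Lagrange equation as a first-order system in $(\phi,\phi')$. Its linearization at L has a double zero eigenvalue belonging to $(a,a')$, and all its other eigenvalues are real and nonzero.

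By the center manifold theorem [18], a solution that tends to L differs by an exponentially small amount from a solution on a two-dimensional invariant manifold. On that manifold, $b$ and $b'$ are $O(a^2+a'^2)$. For the solution on the manifold, Eqs. (2) and (4) give

$$\tfrac12a'^2=\tfrac16\,ga^3+O\!\left[(a^2+a'^2)^2\right].$$

One possibility is $a\equiv0$, which is the exponential case. Otherwise $a>0$ and $a'=-(g/3)^{1/2}a^{3/2}[1+o(1)]$, which integrates to $a\simeq12/(gz^2)$.

At the spinodal $d\phi/d\rho=e/e_\rho$. Therefore $m_*=e_\rho^{-2}$ and $(\partial^2P/\partial\rho^2)_T=\rho_L\,g/e_\rho^3$. Substituting these into $\rho-\rho_L\simeq e_\rho a$ gives Eq. (16).

It remains to exclude exponential decay for the interface of Result 3. By Eq. (6), the $u$ and $y$ components of $e$ are both positive. So $a$ is a positive combination of $u$ and $y$, and Eq. (12) gives $|\phi-{\rm L}|=O(a)$. Since $e$ is a null vector of the Hessian, $a''=e\cdot\nabla W=O(a^2)$.

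For any $\theta>0$, we thus have $a''\le\theta^2a$ at large $z$. The comparison used for Eq. (13) then shows that $a$ decays no faster than $e^{-\theta z}$. Since $\theta$ is arbitrary, Result 5 follows.

## VII. DISCUSSION

Refs. [7,9] established that the bulk coexistence conditions can be satisfied on a reentrant liquid spinodal. Our results show that the gas and liquid can also be in contact there, across a stable interface of finite tension. The number of order parameters required is exactly two. With one, contact is impossible for every equation of state of the SLC type, and with two it can be achieved for all of them. Whether a free surface survives to the Speedy point therefore cannot be read from the bulk phase diagram.

The surface survives because it perturbs the liquid in the direction opposite to its instability. The bulk liquid at $T_S$ is unstable toward lower density and greater structure, while the layer beneath the surface is denser and less structured than the bulk. At a critical point, by contrast, the two phases merge and the tension vanishes. At a Speedy point the tension stays finite, and the diverging compressibility appears in the long tail of Eq. (16).

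A dense layer of this kind is physically plausible. Simulations of TIP4P/2005 water show adsorption of high density liquid at the supercooled liquid-vapor interface [19]. Such a layer is not in itself evidence for the SLC, since Result 3 gives an overshoot well above $T_S$ too. Current experiments on water favor a liquid-liquid critical point [20]. Our results may be more directly relevant to liquid Si, for which a reentrant spinodal has been reported [21].

Finally, we note the limits of the analysis. Conditions (a) and (b) with small $m/\Lambda$ are sufficient, but we have not shown them to be necessary. We have not estimated $\varepsilon_0$, nor tested the conditions for a particular substance or for the models of Refs. [9,10]. Eq. (3) also omits long-range forces and thermal fluctuations, and in a molecular liquid nucleation will intervene before any spinodal is reached. Within mean-field theory, where the SLC is formulated, a liquid can coexist with its vapor at the very point where it loses stability.
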